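# Regularized Nwogu and BBM-BBM systems on a finite interval: Global existence and stable blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lifespan of solutions to Boussinesq systems of regularized Nwogu and BBM-BBM type in a basin with vertical walls. First, the known local theory is extended to the energy space, and the energy-conserving regularized Nwogu systems are shown to be globally well-posed below an explicit threshold. Then, for every energy-conserving system in the family, we prove that an open set of initial data, containing smooth data of any prescribed energy, leads to blow-up in finite time. The singularity forms at a wall and is asymptotically self-similar with an explicit rational profile. The proof combines a closed-form solution of the linearized spectral problem with a relative energy estimate in the whole basin.

## 1. Introduction

Boussinesq systems approximate the Euler equations for long surface waves of small amplitude. Their use in a channel or basin rests on a well-posedness theory with boundary conditions, and in most cases this theory is local in time. It is therefore important to know whether the time restriction comes from the method of proof or from the equations.

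The $abcd$-systems of Bona, Chen and Saut [8] read

$$
\begin{aligned}
&\eta_t+u_x+\varepsilon(\eta u)_x+\varepsilon(au_{xxx}-b\eta_{xxt})=0,\\
&u_t+\eta_x+\varepsilon uu_x+\varepsilon(c\eta_{xxx}-du_{xxt})=0,
\end{aligned}\tag{1.1}
$$

where $\eta$ is the surface elevation, $u$ is a horizontal velocity and $\varepsilon>0$. We take $c=0$, $a\le0$ and $b,d>0$. This is the *regularized Nwogu system* if $a<0$ and the *BBM-BBM system* if $a=0$. We pose it on $(-L,L)$ with initial and wall-boundary conditions

$$
(\eta,u)|_{t=0}=(\eta_0,u_0),\qquad u=u_{xx}=\eta_x=0\quad\text{at }x=\pm L. \tag{1.2}
$$

When $b=d$, solutions conserve the energy

$$
E=\frac12\int_{-L}^L\big[\eta^2+(1+\varepsilon\eta)u^2-\varepsilon au_x^2\big]dx. \tag{1.3}
$$

For $a<0$, Mantzavinos and Mitsotakis [15] proved that (1.1)–(1.2) is locally well-posed in $H^1\times(H^2\cap H^1_0)$ and in classical spaces, with an existence time independent of $\varepsilon$. They left the global question open. Boundary value problems for related systems were treated earlier in [3, 6]. On the line, solutions exist for times of order $1/\varepsilon$ [10, 20, 21]. They are global for the classical Boussinesq system with positive depth [2, 22], and for certain energy-conserving systems with small data [9, 20].

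Less is known about singularities. Bona and Chen [7] found numerical evidence of blow-up for the BBM-BBM system, and blow-up criteria were given in [11]. Bae and Granero-Belinchón [4] proved blow-up for $b=d=0$, assuming sign conditions on the solution throughout its lifespan. A nonlocal plasma model outside the family (1.1) is treated in [1]. In December 2026, Maulén and Muñoz [16, §1.2] report that no blow-up theorem for the $abcd$-systems is available whose hypotheses concern only the initial data.

Our first result strengthens the local theory of [15]. The problem is well-posed in $L^2\times H^1_0$ for all $b,d>0$. If $b=d$ and $a<0$, then every fixed initial datum gives a global solution once $\varepsilon$ is small (Propositions 2.1 and 2.2).

The main result of this work is that *global existence fails on an open set of data, for every $a\le 0$, $b=d>0$, $\varepsilon>0$ and $L>0$*. To describe it, set

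$$
\tilde x=\frac{x+L}{\sqrt{\varepsilon b}},\quad \tilde t=\frac{t}{\sqrt{\varepsilon b}},\quad h=1+\varepsilon\eta,\quad \tilde u=\varepsilon u,\quad \ell=\frac{2L}{\sqrt{\varepsilon b}},\quad\alpha=-\frac ab, \tag{1.4}
$$

and drop the tildes, so that the basin is $(0,\ell)$. For $\tau,\kappa>0$, let

$$
N=-\frac{48\kappa^2}{(x^2+\kappa\tau)^3},\qquad U=-\frac{24\kappa x}{(x^2+\kappa\tau)^2},\qquad \mu_0=\frac{9\pi}{\ell\sqrt\kappa}\,\tau^{-5/2}. \tag{1.5}
$$

Fix $\gamma\in(\frac38,\frac12)$. Proposition 4.1 gives a nonempty open subset of $L^2\times H^1_0$, containing $C^\infty$ data, on which the maximal time $T$ is finite. With $\tau=T-t$ and a constant $\kappa$ depending on the data, these solutions satisfy

$$
\|h-N-\mu_0\|\lesssim\tau^{\gamma-\frac{11}4},\qquad \|(u-U)_x\|\lesssim\tau^{\gamma-\frac74},\qquad\|u-U\|_{L^\infty}\lesssim\tau^{\gamma-\frac{13}8}. \tag{1.6}
$$

For comparison, $\|N\|\simeq\tau^{-11/4}$, $\|U_x\|\simeq\tau^{-7/4}$ and $\|U\|_{L^\infty}\simeq\tau^{-3/2}$. Thus a trough of width $\sqrt\tau$ collapses at the wall, while the displaced mass raises the level of the whole basin by $\mu_0$. To our knowledge, this is the first unconditional blow-up theorem for an $abcd$-system. It includes the BBM-BBM system of [7]. The data involved have negative depth near the wall.

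The general scheme of the proof is due to Donninger [13]: a semigroup in similarity variables, a Lyapunov–Perron argument, and an adjustment of parameters to remove symmetry modes. Brouwer's theorem is used in the spirit of [17], and the relative energy method in that of [12]. Two features are specific to the present problem. The profile (1.5) and its spectral problem are explicit. Also, the rising level drives fast oscillations in the basin that are not a small perturbation of the self-similar dynamics. We control them through the Hamiltonian structure and show that they are invisible to compact operators.

**Structure.** Section 2 contains the local and global well-posedness results. In Section 3, we linearize about the profile and solve the spectral problem. Section 4 proves the blow-up result, and Section 5 contains concluding remarks.

**Notation.** We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $\|\cdot\|_k$ for the norm of $H^k$. Functions of $x$ are integrated over the basin and functions of $y$ over $(0,\infty)$. We set $\langle y\rangle=(1+y^2)^{1/2}$. The notation $A\lesssim B$ means $A\le CB$, and $A\simeq B$ means $A\lesssim B\lesssim A$. In Sections 3 and 4, constants may depend on $\alpha,\ell,\gamma$, but they are uniform for $\kappa\in[\frac12,2]$ and small $\tau$.

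## 2. Well-posedness of the nonlinear problem

Extend $\eta$ evenly and $u$ oddly across both walls, obtaining $4L$-periodic functions. Let $Y^k$ be the space of pairs whose extensions belong to $H^k\times H^{k+1}$ over a period. Then $Y^0=L^2\times H^1_0$, and $Y^1=H^1\times(H^2\cap H^1_0)$ is the space used in [15]. With $J_q=\partial_x(1-\varepsilon q\partial_x^2)^{-1}$ acting on periodic functions, the problem becomes

$$
\eta_t=-J_b(u+\varepsilon\eta u+\varepsilon au_{xx}),\qquad u_t=-J_d\big(\eta+\tfrac\varepsilon2u^2\big). \tag{2.1}
$$

This is the weak formulation of [15]. Solutions in $Y^3$ are classical and satisfy the boundary conditions (1.2) by parity.

**Proposition 2.1 (Local well-posedness).** *Let $a\le0$, $b,d>0$, and let $k\ge0$ be an integer. For $(\eta_0,u_0)\in Y^k$, system (2.1) has a unique maximal solution in $C^1([0,T^*);Y^k)$, which depends continuously on the data. The time $T^*$ does not depend on $k$. If $T^*<\infty$, then $\int_0^{T^*}\|u\|\,dt=\infty$.*

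*Proof.* The operator $J_q$ reverses parity and maps $H^j$ to $H^{j+1}$ and $L^1$ to $L^\infty$. Hence the right-hand side $\mathcal N(\mathbf z)$ of (2.1), where $\mathbf z=(\eta,u)$, is a continuous quadratic polynomial on $Y^k$, and Picard's theorem applies.

We have $\|\eta u\|_{L^1}\le\|\eta\|\|u\|$ and $\|u^2\|\lesssim\|u\|\|u\|_1$. For $k\ge1$, we also have $\|\eta u\|_{k-1}\lesssim\|\eta\|_{k-1}\|u\|_k$ and $\|u^2\|_k\lesssim\|u\|_k^2$. Therefore

$$
\|\mathcal N(\mathbf z)\|_{Y^0}\lesssim(1+\|u\|)\|\mathbf z\|_{Y^0},\qquad \|\mathcal N(\mathbf z)\|_{Y^k}\lesssim(1+\|\mathbf z\|_{Y^{k-1}})\|\mathbf z\|_{Y^k}.
$$

Grönwall's inequality and induction on $k$ complete the proof. ∎

If $b=d$, then (2.1) reads $\eta_t=-J_b\,\delta E/\delta u$, $u_t=-J_b\,\delta E/\delta\eta$. Since $J_b$ is skew-adjoint, $E$ is conserved in $Y^0$. The next result is a standard potential-well argument [18]; compare [9, 20] on the line. It requires no positivity of the depth.

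**Proposition 2.2 (Global existence).** *Let $a<0$ and $b=d>0$, and set*

$$
G(u)=\|u\|^2+\varepsilon|a|\|u_x\|^2,\qquad G_*=\tfrac{32}3|a|^{1/2}\varepsilon^{-3/2}.
$$

*If $E(0)<G_*/4$ and $G(u_0)<G_*$, then $T^*=\infty$ and $\|\eta+\frac\varepsilon2u^2\|^2+\frac12G(u)\le2E(0)$ for all $t\geq 0$. In particular, $T^*=\infty$ for any fixed datum in $Y^0$ and all sufficiently small $\varepsilon$.*

*Proof.* Sz.-Nagy's inequality [19] states that $\int u^4\le3^{-1/2}\|u\|^3\|u_x\|$ for $u\in H^1(\mathbb R)$. Applied to the extension of $u$ by zero, it gives $\int u^4\le\frac3{16}(\varepsilon|a|)^{-1/2}G^2$. Thus

$$
2E=\big\|\eta+\tfrac\varepsilon2u^2\big\|^2+G-\tfrac{\varepsilon^2}4\int u^4\ \ge\ \big\|\eta+\tfrac\varepsilon2u^2\big\|^2+G-\frac{G^2}{2G_*}.
$$

Since $E<G_*/4$, the continuous function $G(u(t))$ cannot reach $G_*$. The stated bound follows, and Proposition 2.1 gives $T^*=\infty$. For a fixed datum, $E(0)$ and $G(u_0)$ stay bounded as $\varepsilon\to0$, whereas $G_*\to\infty$. ∎

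## 3. Explicit solution of the linearized problem

From now on, $b=d$ and we use the variables (1.4). Let $K=(1-\partial_x^2)^{-1}$ and $J=\partial_xK$ act on $2\ell$-periodic functions. The system is

$$
h_t=-J(hu-\alpha u_{xx}),\qquad u_t=-J\big(h+\tfrac12u^2\big), \tag{3.1}
$$

with $h$ even and $u$ odd. Both $K$ and $J$ map $L^1$ to $L^\infty$, and $J\partial_x=K-1$ has norm at most one on $L^2$. An odd function $F$ is the derivative of $-\int_{|x|}^\ell F$, so Hardy's inequality gives

$$
\|JF\|\le2\|xF\|\qquad(F\text{ odd}). \tag{3.2}
$$

### 3.1. The profile and similarity variables

Differentiating (3.1) in $x$ and discarding the terms with $K$ or $\alpha$ leads to $h_{xt}=hu$ and $u_{xt}=h+\frac12u^2$. With $\tau=T-t$, the functions (1.5) solve this reduced system exactly. Indeed, direct differentiation gives

$$
N_{xt}=NU,\qquad U_{xt}=N+\tfrac12U^2,\qquad U_t=xN. \tag{3.3}
$$

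The linearization of the reduced system about $(N,U)$ is

$$
n_{xt}=Un+Nv,\qquad v_{xt}=n+Uv. \tag{3.4}
$$

Introduce $\lambda=\sqrt{\kappa\tau}$, $y=x/\lambda$, $s=-\log\tau$, and

$$
n=(\lambda\tau)^{-2}f(y,s),\qquad v=(\lambda\tau)^{-1}V(y,s),\qquad g=V_y,\qquad V=\int_0^yg. \tag{3.5}
$$

In the same scaling, $N$ and $U$ become $\bar N=-48\langle y\rangle^{-6}$ and $\bar U=-24y\langle y\rangle^{-4}$. System (3.4) becomes

$$
\partial_y\big(f_s+\tfrac12yf_y+3f\big)=\bar Uf+\bar NV,\qquad g_s+\tfrac12yg_y+2g=f+\bar UV. \tag{3.6}
$$

For $Z=(f,g)$ in $X=L^2(0,\infty)^2$, we write this as $Z_s=\mathcal LZ$, where $\mathcal L=\mathcal L_0+\mathcal K$ and

$$
\mathcal L_0Z=\big(-\tfrac12yf'-3f,\ -\tfrac12yg'-2g+f\big),\qquad \mathcal KZ=\Big(-\int_y^\infty(\bar Uf+\bar NV),\ \bar UV\Big).
$$

The operator $\mathcal L_0$, with domain $\{Z\in X:yZ'\in X\}$, generates the semigroup

$$
e^{\sigma\mathcal L_0}Z=\big(e^{-3\sigma}f,\ e^{-2\sigma}g+(e^{-2\sigma}-e^{-3\sigma})f\big)(e^{-\sigma/2}y), \tag{3.7}
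$$

whose norm is at most $Ce^{-7\sigma/4}$.

If $\int_0^\infty y\,\omega^2<\infty$, then the maps $g\mapsto\omega\int_0^yg$ and $f\mapsto\int_y^\infty\omega f$ are Hilbert–Schmidt on $L^2$. It follows that $\mathcal K$ is compact. So is the map $Z\mapsto\langle y\rangle^{-3}V$, and we set

$$
B(Z)=\|\langle y\rangle^{-3}V\|\lesssim\|g\|.
$$

### 3.2. The spectrum

**Lemma 3.1.** *Let $\operatorname{Re}\beta>-1$. The solutions $(f,g)\in L^2_{\rm loc}([0,\infty))^2$ of*

$$
\big(\tfrac12yf'+(\beta+3)f\big)'=\bar Uf+\bar NV,\qquad\tfrac12yg'+(\beta+2)g=f+\bar UV \tag{3.8}
$$

*are precisely the multiples of $Z_\beta=\big((\beta+2)\Phi_\beta+\frac12y\Phi_\beta',\ (y\Phi_\beta)'\big)$, where*

$$
\Phi_\beta=\frac1{(1+y^2)^3}\Big[1+\frac{3(\beta-1)}{\beta+3}y^2+\frac{3(\beta-1)\beta}{(\beta+3)(\beta+4)}y^4+\Gamma(\beta)y^6\Big],
$$

$$
\Gamma(\beta):=\frac{(\beta-1)\beta(\beta+1)}{(\beta+3)(\beta+4)(\beta+5)}.
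$$

*Proof.* The first equation gives $\frac12yf'+(\beta+3)f=C_0+I(y)$, where $C_0$ is constant and $I=\int_0^y(\bar Uf+\bar NV)$. The homogeneous solutions $y^{-2\beta-6}$ and $y^{-2\beta-4}$ are not square-integrable at zero. Hence

$$
f(y)=2\int_0^1\rho^{2\beta+5}\big(C_0+I(\rho y)\big)d\rho,\qquad g(y)=2\int_0^1\rho^{2\beta+3}(f+\bar UV)(\rho y)\,d\rho.
$$

In particular, $f$ and $g$ are continuous. If $C_0=0$, then $\sup_{[0,y]}(|f|+|g|)\le C\int_0^y(|f|+|g|)$ on bounded intervals, so $f=g=0$. The solution space therefore has dimension at most one.

To find a solution, take $\kappa=1$ and suppose that $\varphi_{xt}=U\varphi$. Then $(n,v)=(\varphi_t,x\varphi)$ solves (3.4), because $U_t=xN$ gives

$$
v_{xt}=\varphi_t+xU\varphi=n+Uv,\qquad n_{xt}=U\varphi_t+U_t\varphi=Un+Nv.
$$

For $\varphi=\tau^{-\beta-2}\Phi(y)$, the equation for $\varphi$ is $\frac12y\Phi''+(\beta+\frac52)\Phi'=\bar U\Phi$. Substituting $z=y^2$ and $\Phi=(1+z)^{-3}P(z)$, we obtain

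$$
z(1+z)P''+\big(\beta+3+(\beta-3)z\big)P'-3(\beta-1)P=0.
$$

The coefficients of a power series solution $P=\sum c_jz^j$ obey

$$
(j+1)(j+\beta+3)c_{j+1}=(3-j)(j+\beta-1)c_j.
$$

The series terminates at degree three, and $c_0=1$ gives $\Phi_\beta$. The corresponding solution of (3.6) is $e^{\beta s}Z_\beta$. ∎

In particular, $\Phi_0=(1-y^2)\langle y\rangle^{-6}$ and $\Phi_1=\langle y\rangle^{-6}$. Differentiating (1.5) shows that, in the variables (3.5),

$$
\kappa\partial_\kappa(N,U)\ \text{ corresponds to }24Z_0,\qquad\tau\partial_\tau(N,U)\ \text{ corresponds to }48Z_1. \tag{3.9}
$$

These two symmetry modes are the only obstruction to decay.

**Proposition 3.1 (Linear stability).** *The spectrum of $\mathcal L$ in $\operatorname{Re}\beta>-1$ consists of the algebraically simple eigenvalues $0$ and $1$. There is a bounded linear map $\xi:X\to\mathbb R^2$ with $\xi(24Z_0)=(1,0)$ and $\xi(48Z_1)=(0,1)$ such that, for $\sigma\ge0$,*

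$$
\xi(e^{\sigma\mathcal L}Z)=\operatorname{diag}(1,e^\sigma)\,\xi(Z),\qquad\|e^{\sigma\mathcal L}Z\|_X\lesssim e^{-2\sigma/3}\|Z\|_X+e^\sigma|\xi(Z)|. \tag{3.10}
$$

*Proof.* We use the following standard fact [14, Corollary IV.2.11, Proposition IV.2.12, Theorem V.3.1]. Suppose that $\|e^{\sigma\mathcal L_0}\|\lesssim e^{-\omega\sigma}$, that $\mathcal K$ is compact, and that $\omega'<\omega$. Then the spectrum of $\mathcal L_0+\mathcal K$ in $\operatorname{Re}\beta\ge-\omega'$ consists of finitely many eigenvalues of finite algebraic multiplicity. On the complementary spectral subspace, the semigroup is $O(e^{-\omega'\sigma})$. Here $\omega=7/4$, so it suffices to find the eigenvalues and their multiplicities.

An eigenvector with $\operatorname{Re}\beta>-1$ solves (3.8), so it is a multiple of $Z_\beta$. The second component of $Z_\beta$ tends to $\Gamma(\beta)$ at infinity. Thus $Z_\beta\in X$ forces $\beta\in\{0,1\}$. For these two values, $Z_\beta$ and $yZ_\beta'$ are $O(y^{-4})$, and integrating the first equation of (3.8) from infinity shows that $\mathcal LZ_\beta=\beta Z_\beta$.

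Suppose now that $(\mathcal L-\beta)W=Z_\beta$ with $W\in X$ and $\beta\in\{0,1\}$. Differentiating (3.8) with respect to $\beta$, we see that $W-\partial_\beta Z_\beta$ solves (3.8). By Lemma 3.1, it is a multiple of $Z_\beta$. The second component of $W$ then tends to $\Gamma'(\beta)\ne0$, a contradiction. So both eigenvalues are simple.

Finally, let $\xi$ give the coordinates of the spectral projection in the basis $24Z_0,48Z_1$, and take $\omega'=2/3$. ∎

## 4. Finite-time blow-up for the nonlinear problem

Throughout this section, $\gamma\in(\frac38,\frac12)$ is fixed.

### 4.1. An approximate solution in the basin

The mass of $N$ diverges as $\tau\to0$, whereas (3.1) conserves mass. We correct this by a rising level $\mu$ and a velocity $w$ that carries the displaced mass.

Let $\chi$ be a smooth even cutoff, equal to one near zero and supported in $(-\ell,\ell)$. Extend $N_c=\chi N$ and $U_c=\chi U$ periodically, and define

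$$
\mu=-\frac1\ell\int_0^\ell N_c,\quad h_*=N_c+\mu,\quad M=\int_0^xh_*,\quad w=-\frac{M_t}\mu,\quad u_*=U_c+w. \tag{4.1}
$$

Since $h_*$ has mean zero, $M$ and $w$ are smooth, odd and periodic. We write $\mathbf z_*(\tau,\kappa)=(h_*,u_*)$.

Because $\int_0^\infty\langle y\rangle^{-6}dy=3\pi/16$, we have $\mu=\mu_0+O(1)$, with a remainder that is smooth up to $\tau=0$. Thus $\mu\simeq\tau^{-5/2}$ and $\tau\mu_t=\frac52\mu+O(1)$. Scaling and the identity $w_x=-h_{*t}/\mu$ give

$$
\begin{gathered}
|N_c|\lesssim\tau^{-3}\langle y\rangle^{-6},\qquad|U_c|\lesssim\tau^{-3/2}\langle y\rangle^{-3},\qquad\|U_{c,x}\|\lesssim\tau^{-7/4},\\
|M|\lesssim\tau^{-5/2},\qquad|w|\lesssim\tau^{-1},\qquad\|w_x\|\lesssim\tau^{-5/4}.
\end{gathered}\tag{4.2}
$$

These bounds persist when the functions are differentiated by $\tau\partial_\tau$ or $\kappa\partial_\kappa$.

**Lemma 4.1.** *The residuals $R_1=h_{*t}+J(h_*u_*-\alpha u_{*xx})$ and $R_2=u_{*t}+J(h_*+\frac12u_*^2)$ satisfy*

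$$
\|R_1\|\lesssim\tau^{-13/4},\qquad\|R_2\|_{L^\infty}\lesssim\tau^{-2},\qquad\|R_{2,x}\|\lesssim\tau^{-9/4}.
$$

*Proof.* By (3.3), the functions $e_1=N_cU_c-N_{c,xt}$ and $e_2=N_c+\frac12U_c^2-U_{c,xt}$ vanish where $\chi$ is locally equal to one, so they are uniformly bounded. We use $h_{*t}=J(M_t-N_{c,xt})$, $M_t+\mu w=0$ and $J\partial_x=K-1$ to obtain

$$
R_1=J(e_1+\mu U_c+N_cw)-\alpha J\partial_xu_{*x},\qquad R_2=w_t+KU_{c,t}+J\big(e_2+U_cw+\tfrac12w^2\big).
$$

By (4.2), $\|xU_c\|\lesssim\tau^{-3/4}$ and $\|xN_c\|\lesssim\tau^{-9/4}$. Hence (3.2) gives the bound on $R_1$. The bounds on $R_2$ follow from

$$
\|w_t\|_{L^\infty}+\|U_{c,t}\|_{L^1}+\|U_cw\|_{L^1}+\|w^2\|\lesssim\tau^{-2},\qquad\|w_{xt}\|+\|U_cw\|\lesssim\tau^{-9/4}.\qquad∎
$$

### 4.2. Energy estimates

Let $(h,u)$ solve (3.1) in $Y^0$, and set $n=h-h_*$ and $v=u-u_*$. Then

$$
n_t=-Jr-R_1,\qquad v_t=-Jp-R_2, \tag{4.3}
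$$

where

$$
p=n+u_*v+\tfrac12v^2,\qquad r=r_0-\alpha v_{xx},\qquad r_0=h_*v+u_*n+nv.
$$

Define $Z=(f,g)\in X$ by (3.5), extended by zero for $y>\ell/\lambda$. With $m=\lambda^{3/2}\tau^2=\kappa^{3/4}\tau^{11/4}$, we have $\|f\|=m\|n\|$ and $\|g\|=m\tau^{-1}\|v_x\|$. We measure the perturbation by

$$
A_1^2=m^2\big(\|n\|^2+\mu\|v\|^2\big),\qquad A^2=A_1^2+\|g\|^2,\qquad\theta=\tau^{1/4}+\tau^{-3/8}A,
$$

and abbreviate $B=B(Z)$. Note that $\|Z\|_X\le A$ and

$$
\|v\|\lesssim\tau^{-3/2}A,\qquad\|v_x\|\lesssim\tau^{-7/4}A,\qquad\|v\|_{L^\infty}\lesssim\tau^{-13/8}A. \tag{4.4}
$$

From (4.2) and (4.4), we obtain

$$
\begin{gathered}
m\|U_cv\|+m\|\tau U_{c,t}v\|+m\big\|(|N_c|+\tau|N_{c,t}|)^{1/2}v\big\|\lesssim B,\\
m\|wv\|+m\|\tau w_tv\|+m\|v^2\|\lesssim\theta A.
\end{gathered}\tag{4.5}
$$

If $\theta\le1$, then also

$$
m\|p\|\le A_1+C(B+\theta A)\lesssim A,\qquad m\|r_0\|_{L^1}\lesssim\tau^{-5/4}A. \tag{4.6}
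$$

The last bound follows from the Cauchy–Schwarz inequality, since $\mu^{1/2}$, $\|N_c\|_{L^1}^{1/2}$, $\|u_*\|$ and $\|v\|$ are all $O(\tau^{-5/4})$.

**Lemma 4.2.** *There are $\theta_0,C>0$ such that, if $\theta\le\theta_0$ on $[s_1,s]$, then*

$$
A(s)^2\le Ce^{C(s-s_1)}\big(A(s_1)^2+e^{-s_1}\big), \tag{4.7}
$$

$$
A(s)^2\le C\Big[e^{-\frac32(s-s_1)}A(s_1)^2+B(s)^2+\int_{s_1}^se^{-\frac32(s-s')}B(s')^2ds'+e^{-s}\Big]. \tag{4.8}
$$

*Proof.* Consider the relative energy

$$
\mathcal Q=\frac12\int_0^\ell\big(n^2+2u_*nv+h_*v^2+nv^2+\alpha v_x^2\big)dx.
$$

Its variational derivatives with respect to $n$ and $v$ are $p$ and $r$. Since $J$ is skew-adjoint, $(p,Jr)+(r,Jp)=0$, where the second pairing is between $H^{-1}$ and $H^1$. Thus (4.3) gives

$$
\mathcal Q_t=\int_0^\ell\big(u_{*t}nv+\tfrac12h_{*t}v^2\big)dx-(p,R_1)-(r_0,R_2)-\alpha(v_x,R_{2,x}).
$$

Put $Q=2m^2\mathcal Q$ and $\mathcal E=AB+\theta A^2+\tau^{1/2}A$. By (4.5) and $m^2\|v_x\|^2\le\tau^2A^2$,

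$$
Q=A_1^2+O(AB+\theta A^2).
$$

We multiply the identity for $\mathcal Q_t$ by $2m^2\tau$ and estimate each term:

- The term containing $\mu_t$ is $m^2\tau\mu_t\|v\|^2\le\frac52A_1^2+C\theta A^2$.
- The rest of the integral is $O(AB+\theta A^2)$ by (4.5).
- The three residual terms are $O(\tau^{1/2}A)$ by Lemma 4.1, (4.4) and (4.6).

As $\partial_s=\tau\partial_t$ and $(m^2)_s=-\frac{11}2m^2$, it follows that

$$
Q_s\le-3A_1^2+C\mathcal E.
$$

Next, $\|v_{xt}\|\le\|p\|+\|R_{2,x}\|$ and $m/\tau$ is proportional to $\tau^{7/4}$. Hence

$$
(\|g\|^2)_s\le-\tfrac72\|g\|^2+2\|g\|A_1+C\mathcal E. \tag{4.9}
$$

The sum $\mathcal F=Q+\|g\|^2$ therefore satisfies $\mathcal F_s\le-2A^2+C\mathcal E$. For small $\theta_0$, Young's inequality gives

$$
|\mathcal F-A^2|\le\tfrac18A^2+CB^2,\qquad\mathcal F_s\le-\tfrac32\mathcal F+C(B^2+\tau).
$$

Integration yields (4.8).

Since $B\lesssim\|g\|$, the quantity $\mathcal F+C_1\|g\|^2$ is comparable to $A^2$ for a large constant $C_1$. By (4.9), its derivative is at most $C(A^2+\tau)$, which proves (4.7). ∎

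### 4.3. Comparison with the linear flow

The term $J(\mu v)$ in (4.3) is not small in the norm of $X$. The next lemma shows that compact operators do not detect it.

**Lemma 4.3.** *Fix $S>0$ and a compact operator $\mathcal C$ from $X$ to a Hilbert space. If $s_1$ is sufficiently large and $A(s_1)\le e^{-\gamma s_1}$, then the solution exists on $[s_1,s_1+S]$ and satisfies $A\le C_Se^{-\gamma s_1}$ there. Moreover,*

$$
e^{\gamma s_1}\sup_{0\le\sigma\le S}\big\|\mathcal C\big(Z(s_1+\sigma)-e^{\sigma\mathcal L}Z(s_1)\big)\big\|\longrightarrow0\quad\text{as }s_1\to\infty, \tag{4.10}
$$

*uniformly over such solutions and over $\kappa\in[\frac12,2]$.*

*Proof.* As long as $\theta\le\theta_0$, estimate (4.7) and $\gamma<\frac12$ give $A\le C_Se^{-\gamma s_1}$. Since $\gamma>\frac38$, this implies $\theta=o(1)$ as $s_1\to\infty$. A continuity argument and Proposition 2.1 prove the first assertion.

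Differentiating (4.3) gives $n_{xt}=r-Kr-R_{1,x}$ and $v_{xt}=p-Kp-R_{2,x}$. On any bounded $y$-interval, $\chi=1$ for large $s_1$. There, $(f,g)$ solves (3.6) with the additional right-hand sides

$$
\begin{aligned}
F_1&=(\lambda\tau)^2\mu V+\lambda\tau wf+fV-\alpha\tau^2V_{yy}-(\lambda\tau)^3Kr-\partial_y(\lambda^2\tau^3R_1),\\
F_2&=(\lambda\tau)^2\big(wv+\tfrac12v^2-Kp-R_{2,x}\big).
\end{aligned}
$$

The coefficients $(\lambda\tau)^2\mu$ and $\lambda\tau w$ are $O(\tau^{1/2})$, and $fV$ is $O(A^2)$ in $L^1_{\rm loc}$. By (4.4) and (4.6),

$$
(\lambda\tau)^3\|Kr\|_{L^\infty}\lesssim\tau^{9/2}\big(\|r_0\|_{L^1}+\|v\|_{L^\infty}\big)\lesssim\tau^{1/2}A,\qquad(\lambda\tau)^2\|Kp\|_{L^\infty}\lesssim\tau^{1/4}A.
$$

The $L^2(dy)$ norms of $\lambda^2\tau^3R_1$ and $(\lambda\tau)^2R_{2,x}$ are $m\tau\|R_1\|$ and $m\|R_{2,x}\|$. Both are $O(\tau^{1/2})$. Together with (4.5), these bounds give

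$$
|(F_i,\phi)|\le C_\phi(\theta A+\tau^{1/2})=o(e^{-\gamma s_1}),\qquad i=1,2, \tag{4.11}
$$

uniformly for $\phi$ in bounded subsets of $C_c^\infty(0,\infty)$.

Let $\mathcal D=\{(\phi_1',\phi_2'):\phi_1,\phi_2\in C_c^\infty(0,\infty)\}$. This space is dense in $X$, because $L^2(0,\infty)$ contains no nonzero constants. By (3.7), it is invariant under the adjoint of $e^{\sigma\mathcal L_0}$. Tested against $(\phi_1',\phi_2')$, the expression $Z_s-\mathcal LZ$ equals $-(F_1,\phi_1)+(F_2,\phi_2')$.

Set $\tilde Z(\sigma)=e^{\gamma s_1}Z(s_1+\sigma)$ and

$$
W(\sigma)=\tilde Z(\sigma)-e^{\sigma\mathcal L_0}\tilde Z(0)-\int_0^\sigma e^{(\sigma-\sigma')\mathcal L_0}\mathcal K\tilde Z(\sigma')\,d\sigma'.
$$

Test the equation at time $\sigma'$ against $(e^{(\sigma-\sigma')\mathcal L_0})^*\Psi$ with $\Psi\in\mathcal D$, and integrate in $\sigma'$. By (4.11), $(W(\sigma),\Psi)_X\to0$ uniformly. Since $W$ is bounded in $X$, this holds for every $\Psi\in X$. Approximation by operators of finite rank then shows that $\mathcal CW\to0$ and $\mathcal KW\to0$ uniformly in norm.

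The difference $\Xi(\sigma)=\tilde Z(\sigma)-e^{\sigma\mathcal L}\tilde Z(0)$ satisfies

$$
\Xi(\sigma)=W(\sigma)+\int_0^\sigma e^{(\sigma-\sigma')\mathcal L_0}\mathcal K\Xi(\sigma')\,d\sigma'.
$$

Applying $\mathcal K$ and Grönwall's inequality gives $\mathcal K\Xi\to0$ uniformly. Thus $\Xi-W\to0$ in norm, and (4.10) follows. ∎

Put $\zeta(s)=e^{\gamma s}\xi(Z(s))$. The preceding lemmas combine to give an estimate over one time step.

**Lemma 4.4.** *There are $S,\delta_0>0$ such that $\Lambda=e^{\gamma S}\operatorname{diag}(1,e^S)$ satisfies $\|\Lambda^{-1}\|\le\frac12$ and the following holds. Let $0<\delta\le\delta_0$, and let $s_1$ be sufficiently large, depending on $\delta$. If $e^{\gamma s_1}A(s_1)\le1$ and $|\zeta(s_1)|\le2\delta$, then*

$$
e^{\gamma(s_1+S)}A(s_1+S)\le1,\qquad|\zeta(s_1+S)-\Lambda\zeta(s_1)|\le\delta/4.
$$

*Proof.* Apply Lemma 4.3 to the compact operator defining $B$, and use (3.10). For $0\le\sigma\le S$, this gives

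$$
e^{\gamma s_1}B(s_1+\sigma)\le C(e^{-2\sigma/3}+\delta e^\sigma)+o(1).
$$

Substitution into (4.8) yields

$$
e^{\gamma(s_1+S)}A(s_1+S)\le Ce^{\gamma S}\big(e^{-2S/3}+\delta e^S\big)+o(1),
$$

with $C$ independent of $S$ and $\delta$. Since $\gamma<\frac23$, we can choose $S$ large, then $\delta_0$ small, and then $s_1$ large, so that the right-hand side is at most one. The second estimate is (4.10) with $\mathcal C=\xi$. ∎

### 4.4. Stable blow-up

We measure the distance from the explicit functions (1.5) by

$$
\mathfrak d_{\tau,\kappa}(h,u)=\tau^{11/4}\|h-N-\mu_0\|+\tau^{7/4}\|(u-U)_x\|+\tau^{3/2}\|u-U\|.
$$

By (4.2), $\mathfrak d_{\tau,\kappa}(\mathbf z_*)\lesssim\tau^{1/2}$. Consequently,

$$
A\lesssim\mathfrak d_{\tau,\kappa}(h,u)+\tau^{1/2},\qquad\mathfrak d_{\tau,\kappa}(h,u)\lesssim A+\tau^{1/2}. \tag{4.12}
$$

We can now state and prove the main result.

**Proposition 4.1 (Stable blow-up).** *Let $\alpha\ge0$, $\ell>0$ and $\gamma\in(\frac38,\frac12)$. There are $\delta_*,\tau_*,C>0$ with the following property. Suppose that $0<\tau_0\le\tau_*$ and that $(h_0,u_0)\in L^2\times H^1_0$ satisfies*

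$$
\mathfrak d_{\tau_0,1}(h_0,u_0)<\delta_*\tau_0^\gamma. \tag{4.13}
$$

*Then the solution of (3.1) with these data has a finite maximal existence time $T$. There is $\kappa>0$ such that $|T/\tau_0-1|+|\kappa-1|\le C\tau_0^\gamma$ and*

$$
\mathfrak d_{T-t,\kappa}\big(h(t),u(t)\big)\le C(T-t)^\gamma,\qquad0\le t<T.
$$

*The estimates (1.6) hold, and $\|u(t)\|\simeq(T-t)^{-5/4}$. Condition (4.13) defines a nonempty open set that contains data in $\bigcap_kY^k$.*

*Proof.* Take $S$, $\Lambda$ and $\delta\le\delta_0$ as in Lemma 4.4. For $\nu=(\nu^0,\nu^1)$ in the disc $\mathbb B=\{|\nu|\le\delta\}$, set

$$
\kappa=1+\tau_0^\gamma\nu^0,\qquad T=\tau_0(1+\tau_0^\gamma\nu^1),\qquad s_j=-\log T+jS,\qquad\zeta_j=\zeta(s_j).
$$

The solution $(h,u)$ is fixed. Only its decomposition as $\mathbf z_*+(n,v)$ depends on $\nu$. We show that some $\nu$ makes the perturbation decay.

*Step 1: The initial perturbation.* By (4.2), the derivatives $\kappa\partial_\kappa\mathbf z_*$ and $\tau\partial_\tau\mathbf z_*$ are bounded in the norm that defines $A$. In the variables (3.5), the contributions of $\mu$, $w$ and the cutoff to these derivatives are $O(\tau^{1/4})$ in $X$. By (3.9), the derivatives therefore converge in $X$ to $24Z_0$ and $48Z_1$ as $\tau\to0$.

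Integrate these derivatives along the segment from $(\tau_0,1)$ to $(T,\kappa)$. The norms along this segment are uniformly equivalent. The changes of variables (3.5) differ by dilations and scalar factors that tend to one, and dilations are strongly continuous on $X$. Using (4.12) and (4.13), we find that

$$
e^{\gamma s_0}Z(s_0)=-24\nu^0Z_0-48\nu^1Z_1+O(\delta_*)+o(1),\qquad e^{\gamma s_0}A(s_0)\le C(\delta+\delta_*)+o(1)
$$

as $\tau_0\to0$, uniformly on $\mathbb B$. Choose $\delta$, then $\delta_*$, and then $\tau_*$ sufficiently small. We obtain

$$
e^{\gamma s_0}A(s_0)\le1,\qquad\zeta_0=-\nu+\Delta(\nu),\qquad|\Delta(\nu)|\le\delta/4,
$$

where $\Delta$ is continuous on $\mathbb B$.

*Step 2: Choice of the parameters.* Define $\Omega_j\subset\mathbb B$ inductively as the set where $|\zeta_i|<2\delta$ for all $i\le j$. For $\nu\in\Omega_j$, Lemmas 4.3 and 4.4 show that the solution exists up to $s_{j+1}$, that $e^{\gamma s_i}A(s_i)\le1$ for $i\le j+1$, and that

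$$
\Delta_j:=\zeta_{j+1}-\Lambda\zeta_j\quad\text{satisfies}\quad|\Delta_j|\le\delta/4.
$$

The solution is continuous in time with values in $Y^0$. By induction, $\Omega_j$ is relatively open and $\zeta_{j+1}$ is continuous on it.

Let $\psi:[0,\infty)\to[0,1]$ be continuous, equal to one on $[0,\delta]$ and zero on $[2\delta,\infty)$. Put $\psi_j=\prod_{i\le j}\psi(|\zeta_i|)$ on $\Omega_j$, and extend $\psi_j\Delta_j$ by zero to $\mathbb B$. The extension is continuous, because at a relative boundary point of $\Omega_j$ one of the factors of $\psi_j$ tends to zero. Hence

$$
\nu\longmapsto\Delta(\nu)+\sum_{j\ge0}\Lambda^{-j-1}\psi_j\Delta_j
$$

is a continuous map from $\mathbb B$ to itself. By Brouwer's theorem, it has a fixed point. At that point,

$$
\zeta_0=-\sum_{i\ge0}\Lambda^{-i-1}\psi_i\Delta_i .
$$

Suppose that $|\zeta_i|\le\delta$ for all $i<j$. Then $\psi_i=1$ for $i<j$, and

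$$
\zeta_j=\Lambda^j\zeta_0+\sum_{i<j}\Lambda^{j-1-i}\Delta_i=-\sum_{i\ge j}\Lambda^{j-1-i}\psi_i\Delta_i.
$$

Thus $|\zeta_j|\le\delta/4$. By induction, the fixed point belongs to every $\Omega_j$.

*Step 3: Conclusion.* For this choice of $T$ and $\kappa$, Lemma 4.3 shows that the solution exists on $[0,T)$ and that $A\lesssim\tau^\gamma$. By (4.12), $\mathfrak d_{\tau,\kappa}(h,u)\lesssim\tau^\gamma$. The last estimate in (1.6) follows from (4.2) and (4.4).

Moreover, $\|u-U\|\lesssim\tau^{\gamma-3/2}=o(\tau^{-5/4})$, while $\|U\|\simeq\tau^{-5/4}$. Therefore $\|u\|\simeq\tau^{-5/4}$, and $T$ is the maximal existence time.

Condition (4.13) is open. It is satisfied by the smooth pair $\mathbf z_*(\tau_0,1)$ for small $\tau_0$, because $\gamma<\frac12$. ∎

**Remark 4.1 (Classical and periodic solutions).** By Proposition 2.1, smooth data satisfying (4.13) give classical solutions of (1.1)–(1.2) up to the blow-up time. The set (4.13) is also open and nonempty in the space $H^1\times(H^2\cap H^1_0)$ of [15]. Reflection across the walls gives smooth periodic solutions that blow up, in particular for the BBM-BBM system with $b=d=1/6$.

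**Remark 4.2 (Blow-up at every energy level).** Take $h_0=1+h_*$ and $u_0=\rho U_c$ at $(\tau,\kappa)=(\tau_0,1)$. These data are smooth, and $\eta_0$ has mean zero. Also $\mathfrak d_{\tau_0,1}\lesssim|\rho-1|+\tau_0^{3/2}$. If $\gamma<\gamma'<\frac12$, then (4.13) holds for $|\rho-1|\le\tau_0^{\gamma'}$ and small $\tau_0$.

Integration by parts gives $\int_0^\infty\bar N\bar U^2=-\int_0^\infty\bar N^2$. Hence the energy (1.3) is a fixed positive multiple of

$$
(1-\rho^2)\,\tau_0^{-11/2}\int_0^\infty\bar N^2dy+O(\tau_0^{-5}).
$$

As $\rho$ varies, this takes any prescribed real value once $\tau_0$ is small enough. Thus blow-up occurs at every energy level and in arbitrarily short time. In particular, the condition on $G(u_0)$ in Proposition 2.2 cannot be omitted.

## 5. Conclusions

For the energy-conserving regularized Nwogu systems with wall-boundary conditions, the local solutions of [15] are global below an explicit threshold, and they blow up in finite time on an open set of large data. The blow-up result also covers the BBM-BBM system and identifies the profile and rate of the singularity.

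The proof of blow-up uses both the equality $b=d$ and the boundedness of the basin. It does not treat $b\ne d$, the unregularized Nwogu system, or decaying data on the whole line. Whether a singularity can develop from data with positive total depth also remains open.
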